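\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\cn}{cn}
\newcommand{\Esq}{E_{\mathrm{sq}}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\kb}[2]{|#1\rangle\langle #2|}

\begin{document}

\title[Squashed entanglement of a dephased Bell pair]{The Squashed Entanglement of a Dephased Bell Pair}
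\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the \emph{squashed entanglement} of every mixture of two Bell
states, and of the qubit dephasing channel. The answer is a closed expression
in complete elliptic integrals. It satisfies a functional equation which
matches \emph{Kramers--Wannier duality} of the Ising chain, and at the
self-dual coherence $2/\pi$ it is exactly half an ebit. The main step is a
sharp lower bound for the entropy of a bit given quantum side information, in
terms of the affinity of the two conditional states; free fermions are
extremal. We also obtain the optimal lower bound for states with a perfectly
correlated key bit and arbitrary shields, and the exact value on a
two-dimensional region of maximally correlated states, bounded by the
Onsager--Yang magnetization curve.
\end{abstract}
\maketitle

The \emph{squashed entanglement} of a bipartite state $\rho_{AB}$ was
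introduced by Christandl and Winter \cite{CW1}, following a related proposal
of Tucci \cite{Tu}. It is half the infimum of the conditional mutual
information $I(A;B|E)$ over all extensions $\rho_{ABE}$. Its formal properties
are as good as one could ask of an entanglement measure: it is additive,
convex and monotone under local operations and classical communication
\cite{CW1}, continuous \cite{AF}, monogamous \cite{KoW} and faithful
\cite{BCY}. Its values are another matter. The conditioning system $E$ has
arbitrary dimension, so that each guess gives an upper bound, while a lower
bound must contend with all extensions at once. Exact values are known for
pure and separable states, and for special families, such as the flower states
of \cite{CW2}, on which an evident extension turns out to be optimal.

The simplest test case is a Bell pair which has suffered a phase flip with some
probability. It is the Choi state of the qubit \emph{dephasing channel}, and it
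depends on one number, the coherence $s\in[0,1]$. Takeoka, Guha and Wilde
\cite{TGW} gave an upper bound for it, equal to the entanglement cost. Fawzi
and Fawzi \cite{FF} constructed semidefinite programs which bound the squashed
entanglement of any state from below, and left their convergence open.
Recently Ahmed and Smith \cite{AS} showed that for a partially dephased Bell
pair no finite-dimensional extension is optimal. The preprint \cite{Sep} finds
a closed form when $E$ is restricted to be classical, and gives quantitative
estimates with quantum $E$ for $0.85\le s\le 0.88$. To our knowledge, the
squashed entanglement itself has not been determined for any $0<s<1$.

We determine it for all $s$. Our results are as follows.

\begin{enumerate}
\item We give a closed formula $\phi(s)$ for the squashed entanglement of the
dephased Bell pair and of the dephasing channel (Theorem~\ref{main}). Its
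ingredients are familiar from the transverse-field Ising chain, and
Kramers--Wannier duality \cite{KW} appears as a symmetry
$\phi\leftrightarrow\log2-\phi$.

\item We prove that the same function is the sharp lower bound for the
conditional entropy of a classical bit, at given affinity of the two
conditional states, in any dimension (Theorem~\ref{entropy}).

\item We show that $\phi$ bounds from below the squashed entanglement of every
state with a perfectly correlated key bit, whatever its bias and its shield
systems. For $s<2/\pi$ the bound is attained by a whole interval of biased
two-qubit states, in the manner of spontaneous symmetry breaking
(Theorem~\ref{biased}).
\end{enumerate}

The statements are collected in \S\ref{sec:summary}. In \S\ref{sec:review} we
review squashed entanglement and reduce the problem to one about a single bit
with side information. In \S\ref{sec:measure} we attach to such a bit a
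probability measure on $[-1,1]$, bound the information by a concave functional
of that measure, and show that free fermions attain the bound. The resulting
variational problem is solved in \S\ref{sec:lattices}; its solutions live on
two mutually dual lattices in $\RR$. We assemble the proofs in
\S\ref{sec:proofs}.

Several of the tools have a history. Ahmed and Smith \cite{AS} also symmetrize
the two purifying systems, as we do in \S\ref{sec:review}, and the chain rule
computation there follows the treatment of private states in \cite{C,Wi}; we
claim no novelty for that section. The measure of \S\ref{sec:measure} encodes
the quasi-entropies of Petz \cite{Pet}, or equivalently the distributions of
Nussbaum and Szko\l a \cite{NS}. Variational formulas like
Lemma~\ref{variational} go back to \cite{PW} and are also the basis of
\cite{FF}. Integrating a Fisher information inequality along a noise semigroup
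is the method of Stam \cite{St}, carried over to bosonic systems in
\cite{KS,DT}.

{\small\tableofcontents}

\section{Summary of results}\label{sec:summary}

Hilbert spaces are finite-dimensional and logarithms are natural.

\subsection{The states}
Up to a local phase, every two-qubit state supported on the span of $\ket{00}$
and $\ket{11}$ has the form
\begin{equation}\label{states}
 \rho_{s,m}=\frac{1+m}2\kb{00}{00}+\frac{1-m}2\kb{11}{11}
 +\frac s2\bigl(\kb{00}{11}+\kb{11}{00}\bigr),
\end{equation}
with $s\ge0$ and $s^2+m^2\le1$. We call $s$ the \emph{coherence} and $m$ the
\emph{bias}. The \emph{dephased Bell pair} is $\rho_s=\rho_{s,0}$; every
mixture of two Bell states is locally unitarily equivalent to one of these. It
is the Choi state of the channel
$\mathcal D_s(\omega)=\frac{1+s}2\,\omega+\frac{1-s}2\,Z\omega Z$.

\subsection{The formula}
For $0<k<1$ set $k'=\sqrt{1-k^2}$. Let $\bK,\bE$ be the complete elliptic
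integrals of the first and second kind with modulus $k$, and $\bK',\bE'$ those
with modulus $k'$. Put
\begin{equation}\label{param}
 s_+(k)=\frac{2\bE}{\pi},\qquad
 s_-(k)=\frac{2(\bE-k'^2\bK)}{\pi k},\qquad
 T(k)=\frac14\log k+\frac{k'^2\bK\bK'}{2\pi}.
\end{equation}
As $k$ runs from $0$ to $1$, the function $s_+$ decreases from $1$ to $2/\pi$,
the function $s_-$ increases from $0$ to $2/\pi$, and $T$ decreases from
$\frac12\log2$ to $0$; see \S\ref{subsec:elliptic}. So there is a unique
continuous function $\phi\colon[0,1]\to[0,\log2]$ with
\begin{equation}\label{phi}
 \phi\bigl(s_\pm(k)\bigr)=\tfrac12\log2\pm T(k),\qquad 0<k<1,
\end{equation}
and it is strictly increasing.

\begin{theorem}\label{main}
For all $0\le s\le1$ we have $\Esq(\rho_s)=\Esq(\mathcal D_s)=\phi(s)$. In
particular, $\Esq(\rho_{2/\pi})=\frac12\log2$.
\end{theorem}

\noindent
The proof is completed in \S\ref{subsec:mainproof}. The table compares $\phi$,
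in ebits, with the hashing bound and the entanglement of formation
\cite{BDSW}. Its outer rows correspond to $k=1/\sqrt2$.
\[
\begin{array}{c|ccc}
 s&\text{hashing}&\text{squashed}&\text{formation}\\ \hline
 0.3814&0.108&0.230&0.232\\
 2/\pi&0.316&0.500&0.513\\
 0.8598&0.634&0.770&0.803
\end{array}
\]

\subsection{An entropy inequality}
A classical bit with quantum side information is a \emph{pair}
$\sigma=(\sigma_0,\sigma_1)$ of positive semidefinite operators on a Hilbert
space, with $\tr\sigma_0+\tr\sigma_1=1$. Write $S(\omega)=-\tr\omega\log\omega$
for any $\omega\ge0$. The \emph{conditional entropy} and the \emph{affinity} of
the pair are
\begin{equation}\label{Halpha}
 H(\sigma)=S(\sigma_0)+S(\sigma_1)-S(\sigma_0+\sigma_1),\qquad
 \alpha(\sigma)=2\tr\sqrt{\sigma_0}\sqrt{\sigma_1}\;\in[0,1].
\end{equation}

\begin{theorem}\label{entropy}
The function $\phi$ is convex, and every pair satisfies
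$H(\sigma)\ge\phi\bigl(\alpha(\sigma)\bigr)$, with strict inequality if
$0<\alpha(\sigma)<1$. For each $s\in[0,1]$ there is a sequence of pairs with
$\tr\sigma_0=\tr\sigma_1$ along which $\alpha\to s$ and $H\to\phi(s)$.
\end{theorem}

\noindent
This is proved in \S\ref{subsec:entropyproof}. The tangent to $\phi$ at $2/\pi$
gives the elementary form
\[
 H(\sigma)\ge\frac\pi2\,\tr\sqrt{\sigma_0}\sqrt{\sigma_1}-\frac{1-\log2}2 .
\]

\subsection{Bias and shields}
Let $A,B$ be qubits and $A',B'$ arbitrary systems. We call a state on $AA'BB'$
\emph{key-correlated} if it has the form
$\omega=\sum_{x,y\in\{0,1\}}\kb{xx}{yy}_{AB}\otimes\omega_{xy}$, where the
$\omega_{xy}$ are operators on $A'B'$. Its coherence is
$s(\omega)=2\|\omega_{01}\|_1$. Entanglement is measured between $AA'$ and
$BB'$.

\begin{theorem}\label{biased}
\
\begin{enumerate}
\item[(i)] Every key-correlated state satisfies
$\Esq(\omega)\ge\phi\bigl(s(\omega)\bigr)$.
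\item[(ii)] If $s=s_-(k)$ and $|m|\le(1-k^2)^{1/8}$, then
$\Esq(\rho_{s,m})=\phi(s)$.
\end{enumerate}
\end{theorem}

\noindent
The two parts are proved in \S\ref{subsec:mainproof} and \S\ref{subsec:breaking}.
For the remaining biased states $\rho_{s,m}$ we prove only the lower bound~(i).

\subsection{The Ising chain}\label{subsec:ising}
The following dictionary comes from comparing our formulas with known ones. It
is not used in the proofs. Consider the ground state of the Hamiltonian
$-\sum_jX_jX_{j+1}-g\sum_jZ_j$ on an infinite chain. Its transverse
magnetization is $s_-(g)$ in the ordered phase $g<1$, and $s_+(1/g)$ in the
disordered phase $g>1$ \cite{Pf}. Kramers--Wannier duality
$g\leftrightarrow1/g$ thus exchanges the two branches of \eqref{phi}, and
Theorem~\ref{main} gives the functional equation
\begin{equation}\label{duality}
 \Esq\bigl(\rho_{s_+(k)}\bigr)+\Esq\bigl(\rho_{s_-(k)}\bigr)=\log2 .
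\end{equation}
The number $\frac12\log2+T(k)$ is the difference between the half-chain
entanglement entropies at $g=k$ and at $g=1/k$, as computed by Peschel
\cite[(12), (13)]{Pes}. The lattices of \S\ref{sec:lattices} are, up to a
factor of $2$ and reflection, the corner transfer matrix spectra of the two
phases \cite{PKL,Pes}. Finally, the bound on $m$ in Theorem~\ref{biased} is the
spontaneous magnetization \cite{Y,Pf}.

\section{Review of squashed entanglement}\label{sec:review}

\subsection{Definitions and standard facts}
For a multipartite state write $S(A|E)=S(\rho_{AE})-S(\rho_E)$ and
$I(A;B|E)=S(A|E)-S(A|BE)$. The latter is nonnegative, by strong subadditivity.
If the state on $AEF$ is pure, then
\begin{equation}\label{pure}
 S(A|E)=-S(A|F).
\end{equation}

\begin{definition}
The \emph{squashed entanglement} of $\rho_{AB}$ is
$\Esq(\rho)=\frac12\inf I(A;B|E)$, over all systems $E$ and all states
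$\rho_{ABE}$ with marginal $\rho_{AB}$. The squashed entanglement of a channel
$\mathcal N$ is the maximum of $\Esq\bigl((\mathrm{id}\otimes\mathcal
N)(\psi)\bigr)$ over bipartite pure states $\psi$ \cite{TGW}.
\end{definition}

We quote three facts. First, $\Esq$ is convex and does not increase under local
operations and classical communication (LOCC) \cite{CW1}. Second, it is
continuous on the states of fixed finite-dimensional systems \cite{AF}. Third,
$\tr\sqrt{\sigma_0}\sqrt{\sigma_1}$ does not decrease when a partial trace is
applied to both operators \cite{U,Pet}.

\subsection{From extensions to pairs, and back}
Given vectors $\psi_0,\psi_1$ in a tensor product, with
$\|\psi_0\|^2+\|\psi_1\|^2=1$, let $\sigma^E$ denote the pair formed by their
marginals on the factor $E$.

\begin{lemma}\label{overlap}
If $\psi_0,\psi_1\in E\otimes F$, then
$4|\langle\psi_0,\psi_1\rangle|^2\le\alpha(\sigma^E)\,\alpha(\sigma^F)$.
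\end{lemma}

\begin{proof}
Take Schmidt decompositions $\psi_0=\sum_i a_i\,e_i\otimes f_i$ and
$\psi_1=\sum_j b_j\,e'_j\otimes f'_j$. Then
$\langle\psi_0,\psi_1\rangle=\sum_{i,j} a_ib_j\langle e_i,e'_j\rangle\langle
f_i,f'_j\rangle$, while $\alpha(\sigma^E)=2\sum_{i,j} a_ib_j|\langle
e_i,e'_j\rangle|^2$, and likewise for $F$. Apply the Cauchy--Schwarz
inequality.
\end{proof}

\begin{proposition}\label{reduction}
\
\begin{enumerate}
\item[(i)] For every extension of a key-correlated state $\omega$ there are
pairs $\sigma^E,\sigma^F$ with
\[
 I(AA';BB'|E)\ge H(\sigma^E)+H(\sigma^F),\qquad
 \alpha(\sigma^E)\,\alpha(\sigma^F)\ge s(\omega)^2 .
\]
\item[(ii)] For every pair $\sigma$ we have $\Esq(\rho_{s,m})\le H(\sigma)$,
where $s=\alpha(\sigma)$ and $m=\tr\sigma_0-\tr\sigma_1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Purify the extension by a system $F$. The purification has the form
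$\sum_x\ket{xx}_{AB}\otimes\psi_x$, with $\psi_x\in A'B'EF$. By the chain rule,
strong subadditivity and \eqref{pure},
\begin{align*}
 I(AA';BB'|E)&\ge I(A;BB'|E)+I(A';B|AB'E)\\
 &=\bigl[S(A|E)+S(A|A'F)\bigr]+\bigl[S(B|F)-S(B|A'F)\bigr].
\end{align*}
Tracing out either of $A,B$ leaves the other as the classical bit $x$. Hence
$S(A|A'F)=S(B|A'F)$, and the two remaining terms are $H(\sigma^E)$ and
$H(\sigma^F)$.

Since $\omega_{01}=\tr_{EF}\kb{\psi_0}{\psi_1}$, there is a unitary $U$ on
$A'B'$ with $\langle\psi_1,U\psi_0\rangle=\|\omega_{01}\|_1$. Apply
Lemma~\ref{overlap} to $U\psi_0$ and $\psi_1$, with factors $E$ and $A'B'F$,
and then trace $A'B'$ out of the second factor. This does not decrease the
affinity, and $U$ does not affect the marginals on $E$ or $F$.

(ii) Let $\sigma$ act on $E$, let $F$ be a copy of $E$, and set
$\psi_x=\sum_i\sqrt{\sigma_x}\ket i\otimes\ket i$. The vector
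$\sum_x\ket{xx}\otimes\psi_x$ has marginal $\rho_{s,m}$ on $AB$. Moreover
$\sigma^E=\sigma$, and $\sigma^F$ is its transpose. Therefore
$I(A;B|E)=S(A|E)+S(A|F)=2H(\sigma)$.
\end{proof}

\section{The modular measure and free fermions}\label{sec:measure}

In this section we remove the dimension from the problem. We first put a pair
in a symmetric form, then bound its information by a functional of a measure,
and finally exhibit the cases of equality that we need.

\subsection{States with an involution}
Let $\tau$ be a density operator and $P$ a self-adjoint unitary on the same
space. Put
\[
 \bar\tau=\tfrac12(\tau+P\tau P),\qquad \Delta=\tfrac12(\tau-P\tau P),\qquad
 \chi(\tau,P)=S(\bar\tau)-S(\tau).
\]
The \emph{symmetrization} of a pair $\sigma$ on $E$ is the state
$\tau=\sigma_0\oplus\sigma_1$ on $E\oplus E$, with $P$ the exchange of the two
summands. Directly from the definitions,
\begin{equation}\label{symm}
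 H(\sigma)=\log2-\chi(\tau,P),\qquad
 \alpha(\sigma)=\tr\bigl(\sqrt\tau P\sqrt\tau P\bigr).
\end{equation}
Conversely, given any $(\tau,P)$, the pair $\sigma=(\frac12\tau,\frac12P\tau P)$
satisfies \eqref{symm}.

\begin{definition}
Choose an orthonormal eigenbasis of $\tau$, with eigenvalues $\lambda_i$. Set
$c_{ij}=\frac12(\lambda_i+\lambda_j)$ and
$x_{ij}=(\lambda_i-\lambda_j)/(\lambda_i+\lambda_j)$, with $x_{ij}=0$ if
$c_{ij}=0$. The \emph{modular measure} of $(\tau,P)$ is
\[
 \mu=\sum_{i,j}c_{ij}\,|P_{ij}|^2\,\delta_{x_{ij}} .
\]
\end{definition}

\noindent
It is an even probability measure on $[-1,1]$ with finite support, and it does
not depend on the eigenbasis. For any even probability measure $\mu$ on
$[-1,1]$, and $0<t<1$, define
\begin{equation}\label{functionals}
\begin{gathered}
 \alpha(\mu)=\int\sqrt{1-x^2}\,d\mu(x),\qquad
 J_\mu(t)=\int\frac{d\mu(x)}{1\pm tx}=\int\frac{d\mu(x)}{1-t^2x^2},\\
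 \Psi(\mu)=\frac12\int_0^1\log J_\mu(t)\,\frac{dt}{t^2}.
\end{gathered}
\end{equation}
For a modular measure we have $\alpha(\mu)=\tr(\sqrt\tau P\sqrt\tau P)$, since
$c_{ij}\sqrt{1-x_{ij}^2}=\sqrt{\lambda_i\lambda_j}$. In general
\begin{equation}\label{dominate}
 1\le J_\mu(t)\le\frac1{1-t^2},\qquad\text{and}\qquad
 \frac12\int_0^1\log\frac1{1-t^2}\,\frac{dt}{t^2}=\log2 .
\end{equation}
So $0\le\Psi\le\log2$, and by dominated convergence $\Psi$, like $\alpha$, is
continuous under weak convergence of measures.

\begin{lemma}\label{variational}
Let $\mu$ be the modular measure of $(\tau,P)$ and fix $0<t<1$. The minimum of
\begin{equation}\label{Q}
 Q(Y)=\frac{1+t}2\,\tr(\tau\,YY^*)+\frac{1-t}2\,\tr(P\tau P\,Y^*Y)
\end{equation}
over operators $Y$ with $\tr(\bar\tau Y)=1$ is $1/J_\mu(t)$. It is attained at
$Y=WP$, where
\begin{equation}\label{minimizer}
 W_{ij}=\frac{P_{ij}}{J_\mu(t)\,(1+tx_{ij})}.
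\end{equation}
\end{lemma}

\begin{proof}
Write an arbitrary $Y$ as $WP$. Then
\[
 Q(Y)=\sum_{i,j}c_{ij}(1+tx_{ij})\,|W_{ij}|^2,\qquad
 \tr(\bar\tau Y)=\sum_{i,j}c_{ij}\,W_{ij}\overline{P_{ij}} .
\]
The Cauchy--Schwarz inequality gives $|\tr(\bar\tau Y)|^2\le Q(Y)J_\mu(t)$. For
the choice \eqref{minimizer} both sides equal $1$.
\end{proof}

\subsection{Adding noise}
For $0\le\theta\le1$ put $\tau_\theta=\bar\tau+\theta\Delta$. This is a density
operator, with $P\tau_\theta P=\bar\tau-\theta\Delta$ and $\tau_1=\tau$. Let
$\mu_\theta$ be the modular measure of $(\tau_\theta,P)$, and abbreviate
$J_\theta=J_{\mu_\theta}$. Call an operator \emph{even} if it commutes with $P$
and \emph{odd} if it anticommutes with $P$. Thus $\bar\tau$ is even, $\Delta$
is odd, and odd operators have trace zero.

\begin{lemma}\label{stam}
For $0<t<1$ and $0\le\theta\le1$,
\begin{equation}\label{stameq}
 \frac1{J_\theta(t)}\ge\frac{\theta^2}{J_1(t)}+1-\theta^2 .
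\end{equation}
Equality holds if the minimum in Lemma~\ref{variational}, for $(\tau,P)$ and
this $t$, is attained at an operator whose even part is the identity.
\end{lemma}

\begin{proof}
The form \eqref{Q} for $\tau_\theta$ is $Q_\theta=N+\theta D$, where
\begin{align*}
 N(Y)&=\tfrac{1+t}2\tr(\bar\tau\,YY^*)+\tfrac{1-t}2\tr(\bar\tau\,Y^*Y),\\
 D(Y)&=\tfrac{1+t}2\tr(\Delta\,YY^*)-\tfrac{1-t}2\tr(\Delta\,Y^*Y).
\end{align*}
Split $Y=Y_0+Y_1$ into even and odd parts. By parity, $N(Y)=N(Y_0)+N(Y_1)$,
while $D(Y)$ consists only of the cross terms between $Y_0$ and $Y_1$.
Therefore
\begin{equation}\label{key}
 Q_\theta(Y_0+Y_1)=Q_1(\theta Y_0+Y_1)+(1-\theta^2)\,N(Y_0).
\end{equation}
Suppose $\tr(\bar\tau Y)=1$. Since $\tr(\bar\tau Y_1)=0$, we have
$\tr(\bar\tau Y_0)=1$, and so $N(Y_0)\ge1$ by Cauchy--Schwarz. Also
$\tr\bigl(\bar\tau(\theta Y_0+Y_1)\bigr)=\theta$, so the first term on the
right of \eqref{key} is at least $\theta^2/J_1(t)$. Minimizing over $Y$ gives
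\eqref{stameq}. If $1+Y_1$ is a minimizer for $Q_1$, with $Y_1$ odd, then
\eqref{key} shows that $Q_\theta(1+\theta Y_1)=\theta^2/J_1(t)+1-\theta^2$.
\end{proof}

\begin{proposition}\label{bound}
If $\mu$ is the modular measure of $(\tau,P)$, then $\chi(\tau,P)\le\Psi(\mu)$.
Equality holds if \eqref{stameq} is an equality for all $t$ and $\theta$.
\end{proposition}

\begin{proof}
The support of $\bar\tau$ is $P$-invariant and contains that of every
$\tau_\theta$. Restricting to it changes neither the entropies nor the modular
measures. So we may assume $\bar\tau$ invertible, and then
$\tau_\theta\ge(1-\theta)\bar\tau$ is invertible for $\theta<1$.

The function $\chi(\theta)=S(\bar\tau)-S(\tau_\theta)$ is continuous on
$[0,1]$, vanishes at $0$, and has derivative $\tr(\Delta\log\tau_\theta)$ for
$\theta<1$. Since $2\theta\Delta=\tau_\theta-P\tau_\theta P$, we find in an
eigenbasis of $\tau_\theta$ that
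\begin{align*}
 \theta\chi'(\theta)
 &=\frac14\sum_{i,j}|P_{ij}|^2(\lambda_i-\lambda_j)(\log\lambda_i-\log\lambda_j)\\
 &=\int x\artanh x\,d\mu_\theta(x)
 =\int_0^1\bigl(J_\theta(t)-1\bigr)\frac{dt}{t^2}.
\end{align*}
The last step uses $\int_0^1x^2(1-t^2x^2)^{-1}dt=x\artanh x$. Set
$r(t)=1-1/J_1(t)\in[0,1)$. Then \eqref{stameq} reads
$J_\theta-1\le\theta^2r/(1-\theta^2r)$, and by Tonelli's theorem
\[
 \chi(1)\le\int_0^1\!\!\int_0^1\frac{\theta\, r(t)}{1-\theta^2r(t)}\,d\theta\,
 \frac{dt}{t^2}
 =-\frac12\int_0^1\log\bigl(1-r(t)\bigr)\frac{dt}{t^2}=\Psi(\mu).\qedhere
\]
\end{proof}

\subsection{Free fermions}
Let $\mu$ be an even probability measure with finite support in $(-1,1)$. Write
it as
\[
 \mu=\sum_{j=1}^n\frac{p_j}2\,(\delta_{x_j}+\delta_{-x_j}),\qquad
 0\le x_j<1,\quad p_j>0,\quad\sum_jp_j=1.
\]
On $n$ qubits, with Pauli operators $X_j,Z_j$, the Jordan--Wigner operators
$\gamma_j=Z_1\cdots Z_{j-1}X_j$ are anticommuting self-adjoint unitaries. Set
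\begin{equation}\label{fermions}
 \tau=\prod_{j=1}^n\frac{1+x_jZ_j}2,\qquad P=\sum_{j=1}^n\sqrt{p_j}\,\gamma_j .
\end{equation}
Then $\tau$ is a density operator and $P$ is a self-adjoint unitary.

\begin{proposition}\label{equality}
The modular measure of \eqref{fermions} is $\mu$, and $\chi(\tau,P)=\Psi(\mu)$.
\end{proposition}

\begin{proof}
The state $\tau$ is diagonal in the basis indexed by the eigenvalues
$b\in\{\pm1\}^n$ of the $Z_j$. The entry $P_{bb'}$ vanishes unless $b,b'$
differ in exactly one place $j$, and then $|P_{bb'}|^2=p_j$ and
$x_{bb'}=b_jx_j$. For fixed $j$ and $b_j$, the numbers $c_{bb'}$ sum to
$\frac12$. This proves the first claim.

The minimizer \eqref{minimizer} is therefore
\[
 W=\frac1{J_\mu(t)}\sum_j\sqrt{p_j}\,(1+tx_jZ_j)^{-1}\gamma_j
 =\frac1{J_\mu(t)}\sum_j\sqrt{p_j}\;\frac{\gamma_j-tx_jZ_j\gamma_j}{1-t^2x_j^2}.
\]
Each $Z_j\gamma_j$ anticommutes with all of $\gamma_1,\dots,\gamma_n$. Hence
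the even part of $Y=WP$ is
\[
 \frac12(WP+PW)=\frac1{J_\mu(t)}\sum_j\frac{p_j}{1-t^2x_j^2}=1 .
\]
The equality cases of Lemma~\ref{stam} and Proposition~\ref{bound} now apply.
\end{proof}

\section{A dual pair of lattices}\label{sec:lattices}

It remains to maximize $\Psi(\mu)$ at fixed $\alpha(\mu)$. We write down the
maximizers and verify them by concavity of the logarithm.

\subsection{The extremal measures}
Use the coordinates $t=\tanh u$ and $x=\tanh w$, in which
\begin{equation}\label{coords}
 \frac{dt}{1-t^2}=du,\qquad\sqrt{1-x^2}=\sech w,\qquad
 \frac1{1-tx}=\frac{\cosh u\,\cosh w}{\cosh(u-w)} .
\end{equation}
For $\varepsilon>0$ let $\Lambda_+=\varepsilon\ZZ$, and let
$\Lambda_-=\varepsilon(\ZZ+\frac12)$ be the dual lattice of midpoints. For
$\Lambda=\Lambda_\pm$ define
\begin{equation}\label{muLambda}
 G_\Lambda(u)=\sum_{w\in\Lambda}\sech(u-w),\qquad
 \mu_\Lambda=\sum_{w\in\Lambda}\frac{\sech w}{G_\Lambda(0)}\,\delta_{\tanh w},
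 \qquad\kappa_\Lambda=\frac{\varepsilon\,G_\Lambda(0)}4 .
\end{equation}
The function $G_\Lambda$ is continuous, positive, even and
$\varepsilon$-periodic, and $\mu_\Lambda$ is an even probability measure. By
\eqref{coords},
\begin{equation}\label{JLambda}
 J_{\mu_\Lambda}(\tanh u)=\cosh u\;\frac{G_\Lambda(u)}{G_\Lambda(0)} .
\end{equation}

\begin{proposition}\label{extremal}
Every even probability measure $\mu$ on $[-1,1]$ satisfies
\begin{equation}\label{tangent}
 \Psi(\mu)+\kappa_\Lambda\,\alpha(\mu)\le
 \Psi(\mu_\Lambda)+\kappa_\Lambda\,\alpha(\mu_\Lambda),
\end{equation}
with equality only if $\mu=\mu_\Lambda$.
\end{proposition}

\begin{proof}
Write $J=J_{\mu_\Lambda}$ and $G=G_\Lambda$, and define
\[
 V(x)=\frac12\int_0^1\Bigl(\frac1{1-t^2}-\frac1{1-t^2x^2}\Bigr)\frac{dt}{t^2J(t)}
 =\frac12\int_0^1\frac{1-x^2}{(1-t^2x^2)\,J(t)}\,\frac{dt}{1-t^2}.
\]
Then $V(\pm1)=0$. Expand $(1-t^2x^2)^{-1}$ as the average of $(1\pm tx)^{-1}$.
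Using \eqref{coords}, \eqref{JLambda} and the evenness of $G$, we get
\begin{equation}\label{V}
 V(\tanh w)=\frac{\sech w}4\int_\RR\frac{G(0)}{G(u)}\,\sech(u-w)\,du .
\end{equation}
In particular $V$ is bounded. The inequality $\log y\le y-1$ and Tonelli's
theorem give
\begin{equation}\label{concave}
 \Psi(\mu)-\Psi(\mu_\Lambda)\le\frac12\int_0^1\frac{J_\mu(t)-J(t)}{J(t)}\,
 \frac{dt}{t^2}=\int V\,d\mu_\Lambda-\int V\,d\mu .
\end{equation}

Fix $w_0\in\Lambda$ and fold the integral in \eqref{V} onto one period:
\[
 V(\tanh w)=\kappa_\Lambda\sech w\cdot\frac1\varepsilon\int_0^\varepsilon
 \frac{G(u-w+w_0)}{G(u)}\,du .
\]
The logarithm of the last integrand has mean zero over a period. So the
integrand has mean at least $1$, by Jensen's inequality, and it is identically
$1$ if $w\in\Lambda$. Thus $V(x)\ge\kappa_\Lambda\sqrt{1-x^2}$ on $[-1,1]$,
with equality at every atom of $\mu_\Lambda$. Substituting in \eqref{concave}
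proves \eqref{tangent}.

Equality in \eqref{concave} forces $J_\mu=J$ on $(0,1)$. The Taylor
coefficients of $J_\mu$ are the moments of $\mu$, so then $\mu=\mu_\Lambda$.
\end{proof}

\subsection{Elliptic integrals}\label{subsec:elliptic}
We recall some classical formulas \cite[Chapters XXI--XXII]{WW}. Legendre's
relation is $\bE\bK'+\bE'\bK-\bK\bK'=\pi/2$, and
\[
 \frac{d\bE}{dk}=\frac{\bE-\bK}k,\qquad
 \frac{d\bK}{dk}=\frac{\bE-k'^2\bK}{kk'^2},\qquad
 \frac{d\bK'}{dk}=-\frac{\bE'-k^2\bK'}{kk'^2}.
\]
It follows that
$k\frac{d}{dk}(k'^2\bK\bK')=\bE\bK'-\bE'\bK-\bK\bK'=2\bK'(\bE-\bK)-\frac\pi2$,
and the functions \eqref{param} have derivatives
\begin{equation}\label{derivatives}
 \frac{ds_+}{dk}=-\frac{2(\bK-\bE)}{\pi k},\qquad
 \frac{ds_-}{dk}=\frac{2(\bK-\bE)}{\pi k^2},\qquad
 \frac{dT}{dk}=-\frac{\bK'(\bK-\bE)}{\pi k}.
\end{equation}
Here $\bK>\bE$. As $k\to0$, both $\bK$ and $\bE$ are $\frac\pi2+O(k^2)$, and
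$\bK'=\log(4/k)+o(1)$. As $k\to1$ we have $\bE\to1$, $\bK'\to\frac\pi2$ and
$k'^2\bK\to0$. This confirms the behavior of $s_\pm$ and $T$ stated after
\eqref{param}.

From now on take $\varepsilon=\pi\bK'/\bK$, and write $\mu_\pm(k)$ and
$\kappa_\pm(k)$ for the data \eqref{muLambda} of $\Lambda_\pm$.

\begin{proposition}\label{evaluate}
For $0<k<1$,
\[
 \alpha\bigl(\mu_\pm(k)\bigr)=s_\pm(k),\qquad
 \log2-\Psi\bigl(\mu_\pm(k)\bigr)=\phi\bigl(s_\pm(k)\bigr).
\]
\end{proposition}

\begin{proof}
The nome is $q=e^{-\varepsilon}$, so the Fourier series of the Jacobi functions
\cite[\S22.6]{WW} read
\[
 \dn z=\frac\pi{2\bK}\sum_{w\in\Lambda_+}\sech w\;e^{iwz/\bK'},\qquad
 k\cn z=\frac\pi{2\bK}\sum_{w\in\Lambda_-}\sech w\;e^{iwz/\bK'}.
\]
At $z=0$ they give $G_{\Lambda_+}(0)=2\bK/\pi$ and
$G_{\Lambda_-}(0)=2k\bK/\pi$, whence
\begin{equation}\label{kappa}
 \kappa_+=\bK'/2,\qquad\kappa_-=k\bK'/2 .
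\end{equation}
The mean of $\dn^2z$ over a real period is $\bE/\bK$, and
$k^2\cn^2z=\dn^2z-k'^2$. By Parseval's identity,
\[
 \sum_{w\in\Lambda_+}\sech^2w=\frac{4\bK\bE}{\pi^2},\qquad
 \sum_{w\in\Lambda_-}\sech^2w=\frac{4\bK(\bE-k'^2\bK)}{\pi^2}.
\]
Dividing by $G_{\Lambda_\pm}(0)$ proves the first formula.

Put $\Psi_\pm(k)=\Psi(\mu_\pm(k))$. For two moduli $k,l$, apply
\eqref{tangent} in both directions:
\[
 \kappa_\pm(l)\bigl(s_\pm(k)-s_\pm(l)\bigr)\le\Psi_\pm(l)-\Psi_\pm(k)
 \le\kappa_\pm(k)\bigl(s_\pm(k)-s_\pm(l)\bigr).
\]
So $\Psi_\pm$ is differentiable, and by \eqref{derivatives} and \eqref{kappa},
\[
 \frac{d\Psi_\pm}{dk}=-\kappa_\pm\frac{ds_\pm}{dk}=\mp\frac{dT}{dk}.
\]
Let $k\to0$. Since $s_+\to1$ and $s_-\to0$, the measures $\mu_+$ and $\mu_-$
converge weakly to $\delta_0$ and $\frac12(\delta_1+\delta_{-1})$. Hence
$\Psi_+\to0$ and $\Psi_-\to\log2$, by \eqref{dominate}. As $T\to\frac12\log2$,
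we conclude that $\Psi_\pm=\frac12\log2\mp T$.
\end{proof}

\subsection{The self-dual point}
At $k=1$ both lattices are replaced by the continuum. Let $\mu_c$ be the image
of $\pi^{-1}\sech w\,dw$ under $\tanh$, which is the arcsine law. Then
$\alpha(\mu_c)=2/\pi$. By \eqref{coords} we have
$J_{\mu_c}(t)=\cosh u=(1-t^2)^{-1/2}$, so $\Psi(\mu_c)=\frac12\log2$. The proof
of Proposition~\ref{extremal} applies with $G$ constant, and now \eqref{V}
gives $V(x)=\frac\pi4\sqrt{1-x^2}$ identically. Thus that proposition, with its
equality case, also holds for $\mu_c$ with the constant $\kappa=\pi/4$.

For $0<s<1$ let $\nu_s$ be the one measure among the $\mu_\pm(k)$ and $\mu_c$
with $\alpha(\nu_s)=s$. We have shown that $\log2-\Psi(\nu_s)=\phi(s)$.

\begin{corollary}\label{scalar}
The function $\phi$ is convex. Every even probability measure $\mu$ on $[-1,1]$
satisfies $\log2-\Psi(\mu)\ge\phi(\alpha(\mu))$. If $s=\alpha(\mu)$ lies in
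$(0,1)$, then equality holds only for $\mu=\nu_s$.
\end{corollary}

\begin{proof}
For $0<s<1$ use \eqref{tangent} with $\nu_s$ on the right. For $s=0$ use
$\Psi\le\log2$, and for $s=1$ note that $\mu=\delta_0$. Taking $\mu=\nu_{s'}$
in \eqref{tangent} shows that $\phi$ has a supporting line at every point of
$(0,1)$. Being continuous, it is convex on $[0,1]$.
\end{proof}

\begin{remark}
The duality \eqref{duality} already holds under the integral sign in $\Psi$.
The meromorphic function $G_{\Lambda_\pm}$ has simple poles on
$\Lambda_\pm+i\pi(\ZZ+\frac12)$, and it vanishes by symmetry on
$\Lambda_\mp+i\pi(\ZZ+\frac12)$. So $G_{\Lambda_+}G_{\Lambda_-}$ is entire,
with periods $\varepsilon$ and $i\pi$, hence constant. By \eqref{JLambda},
$J_{\mu_+}(t)\,J_{\mu_-}(t)=1/(1-t^2)$.
\end{remark}

\section{Proofs of the theorems}\label{sec:proofs}

\subsection{The entropy inequality}\label{subsec:entropyproof}

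\begin{proof}[Proof of Theorem~\ref{entropy}]
Convexity is part of Corollary~\ref{scalar}. Let $\mu$ be the modular measure
of the symmetrization of $\sigma$. Then $\alpha(\mu)=\alpha(\sigma)$, and by
\eqref{symm}, Proposition~\ref{bound} and Corollary~\ref{scalar},
\[
 H(\sigma)\ge\log2-\Psi(\mu)\ge\phi\bigl(\alpha(\sigma)\bigr).
\]
The support of $\mu$ is finite, and that of every $\nu_s$ is infinite. So the
second inequality is strict when $0<\alpha(\sigma)<1$.

Now let $s=s_\pm(k)$. Restrict $\mu_\pm(k)$ to its atoms with
$|w|\le n\varepsilon$, and renormalize. The resulting measures $\mu^{(n)}$
converge weakly to $\mu_\pm(k)$. Build $(\tau,P)$ from $\mu^{(n)}$ by
\eqref{fermions}. By Propositions~\ref{equality} and~\ref{evaluate}, the pair
$(\frac12\tau,\frac12P\tau P)$ has
\begin{equation}\label{approx}
 \alpha=\alpha(\mu^{(n)})\longrightarrow s,\qquad
 H=\log2-\Psi(\mu^{(n)})\longrightarrow\phi(s).
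\end{equation}
The three values $s=0,\,2/\pi,\,1$ follow by continuity of $\phi$.
\end{proof}

\subsection{Squashed entanglement}\label{subsec:mainproof}

\begin{proof}[Proof of Theorem~\ref{biased}\,\textup{(i)}]
Given an extension of $\omega$, let $\alpha_E,\alpha_F$ be the affinities of
the pairs in Proposition~\ref{reduction}(i). Then
$\frac12(\alpha_E+\alpha_F)\ge\sqrt{\alpha_E\alpha_F}\ge s(\omega)$. Since
$\phi$ is convex and increasing, Theorem~\ref{entropy} gives
\begin{equation}\label{chain}
 \frac12I(AA';BB'|E)\ge\frac{\phi(\alpha_E)+\phi(\alpha_F)}2
 \ge\phi\Bigl(\frac{\alpha_E+\alpha_F}2\Bigr)\ge\phi\bigl(s(\omega)\bigr).
\end{equation}
Take the infimum over extensions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We have just shown that $\Esq(\rho_s)\ge\phi(s)$. For the reverse inequality,
apply Proposition~\ref{reduction}(ii) to the sequence of pairs in
Theorem~\ref{entropy}, and use the continuity of $\Esq$.

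The channel $\mathcal D_s$ produces $\rho_s$ from a Bell pair, so
$\Esq(\mathcal D_s)\ge\Esq(\rho_s)$. Conversely, teleporting a qubit through
$\rho_s$ applies $\mathcal D_s$ to it \cite{BDSW}. So every state
$(\mathrm{id}\otimes\mathcal D_s)(\psi)$ can be made from $\rho_s$ by LOCC, and
$\Esq(\mathcal D_s)\le\Esq(\rho_s)$.
\end{proof}

\begin{remark}
We recover the non-attainment found by Ahmed and Smith \cite{AS}: for $0<s<1$,
every finite-dimensional extension of $\rho_s$ has $\frac12I(A;B|E)>\phi(s)$.
Indeed $\alpha_E$ and $\alpha_F$ are positive. If either is less than $1$, the
first inequality in \eqref{chain} is strict, and otherwise the last one is.
\end{remark}

\subsection{Symmetry breaking}\label{subsec:breaking}
The lattice $\Lambda_-$ omits the origin. As a result, the total fermion parity
in \eqref{fermions} keeps a nonzero expectation as $n\to\infty$, and we can use
it to bias the bit at no cost in entropy.

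\begin{proof}[Proof of Theorem~\ref{biased}\,\textup{(ii)}]
Let $(\tau,P)$ be built from the truncation $\mu^{(n)}$ of $\mu_-(k)$, so that
$x_j=\tanh\bigl((j-\frac12)\varepsilon\bigr)$ for $1\le j\le n$. The parity
$\Pi=Z_1\cdots Z_n$ commutes with $\tau$ and anticommutes with $P$. Let $E$ be
its $+1$ eigenspace, and let $\sigma_0,\sigma_1$ be the restrictions of $\tau$
and $P\tau P$ to $E$. The map $(\xi,\eta)\mapsto\xi+P\eta$ is a unitary from
$E\oplus E$ onto the whole space. It carries $\sigma_0\oplus\sigma_1$ to
$\tau$, and the exchange of summands to $P$. Thus $\sigma$ is a pair whose
symmetrization is $(\tau,P)$, and by \eqref{symm} it again satisfies
\eqref{approx}. Its bias is
\[
 \tr\sigma_0-\tr\sigma_1=\tr(\Pi\tau)=\prod_{j=1}^nx_j\;\longrightarrow\;
 \prod_{j=1}^\infty\frac{1-q^{2j-1}}{1+q^{2j-1}}=:m_0,\qquad q=e^{-\varepsilon}.
\]
By Jacobi's product formulas \cite[Chapter XXI]{WW},
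$m_0^2=\vartheta_4/\vartheta_3=\sqrt{k'}$, so $m_0=(1-k^2)^{1/8}$.

Proposition~\ref{reduction}(ii) and continuity now show that $\rho_{s,m_0}$ is
a state with $\Esq(\rho_{s,m_0})\le\phi(s)$. Exchanging $\sigma_0$ and
$\sigma_1$ gives the same for $-m_0$. The state $\rho_{s,m}$ is affine in $m$,
so convexity of $\Esq$ extends the bound to $|m|\le m_0$. The reverse
inequality is part~(i).
\end{proof}

\end{document}
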